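\documentclass[a4paper,12pt]{article}

\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NUP}{NUPBR$_{\rm loc}$}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A direct construction of supermartingale deflators\\
for sets of processes which may vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\X$ be a convex set of adapted nonnegative right-continuous processes on $[0,\infty)$ which is stable under switching and whose elements may all reach zero. B\'alint characterised two $L^0$-boundedness conditions on $\X$, called DSV and \NUP, by the existence of supermartingale deflators. We give a short, self-contained proof of both theorems. In each case the deflator is obtained as the largest expected future reward per unit of current wealth. No localisation, enlargement of filtration or earlier deflator theorem is needed.
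\end{abstract}

\noindent {\bf Mathematics subject classification (2020):} 60G48, 91G15

\noindent {\bf Keywords:} $L^0$-boundedness, supermartingale deflator, NUPBR, switching property, absence of numeraire, dynamic programming

\section{Introduction}

Let $\X$ be a family of nonnegative adapted processes, thought of as the wealth processes which can be generated from one unit of capital. Suppose that these can be mixed, and that one can change from one to another as information arrives. A supermartingale deflator is a process $Y$ which turns every product $XY$, $X\in\X$, into a supermartingale. A sufficiently positive deflator forces $\X$ to be bounded in probability, and the substantial question is whether the converse holds.

When $\X$ has a strictly positive element, affirmative answers are due to Rokhlin \cite{Rok10} and Kardaras \cite{Kar13}, among others. B\'alint \cite{Bal22} dispensed with that element in two theorems. The first treats a condition called DSV, which controls $\X$ just before a dominating process reaches zero. The second treats the condition \NUP{} and requires no dominating process. Both are proved in \cite{Bal22} by reduction to the theorem of Kardaras. For the second, the reduction involves approximating from below the time at which all of $\X$ has vanished, enlarging the filtration to make the approximations stopping times, pasting local deflators and projecting back.

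We instead write the deflator down. Given a reward $\Phi_t(X)\geq0$ which the holder of $X$ collects after time $t$, put
\begin{equation}\label{eq:Y}
Y_t:=\esssup_{X\in\X}\ \frac{E[\Phi_t(X)\,|\,\F_t]}{X_t}\,I_{\{X_t>0\}},
\end{equation}
where the expression is read as $0$ on $\{X_t=0\}$. The switching property makes $Y$ a deflator, and the only role of $L^0$-boundedness is to supply rewards with bounded expectations. For DSV, we pay a weighted terminal value. For \NUP, we pay a weighted multiple of $X_q$ at \emph{every rational date} $q$. This choice is what removes the localisation. A right-continuous path which is positive at $t$ is positive at some later rational date, so it still earns a positive reward. Hence $Y_t>0$ wherever some $X_t>0$, and we never have to locate the time at which $\X$ dies out.

Sections~1.1 and 1.2 fix the setting, Section~1.3 states the two theorems, and Section~1.4 relates our argument to earlier work. Section~2 contains the proofs. Section~3, which these do not use, discusses a pathwise notion of absorption at zero. The textbook facts that we need are listed in the appendix.

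\subsection{Notation}

The filtered probability space $(\Omega,\F,(\F_t)_{t\geq0},P)$ satisfies the usual conditions, and $\F_0$ is trivial. RC means that almost all paths are right-continuous, and indistinguishable processes are identified. Relations between random variables hold a.s. A set $C$ of nonnegative random variables is \emph{bounded in $L^0$} if $\sup_{f\in C}P[f>c]\to0$ as $c\to\infty$. For a stopping time $\tau$, we write $\llbracket0,\tau\llbracket$ for $\{(\omega,t):t<\tau(\omega)\}$ and $\llbracket\tau,\infty\llbracket$ for its complement. The symbol $t\upuparrows\tau$ means that $t\to\tau$ with $t<\tau$. The following definitions are those of \cite{Bal22}.

\begin{definition}
A nonempty family $\X$ is a \emph{set of processes (SP)} if:
\begin{enumerate}[\rm(i)]
\item its elements are adapted, nonnegative and RC on $[0,\infty)$ and start at $1$;
\item it is convex;
\item whenever $X,X'\in\X$, $t\geq0$ and $A\in\F_t$ satisfy $A\cap\{X'_t=0\}\subseteq\{X_t=0\}$, it contains the switched process given, with $0/0=1$, by
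\[
sw^{t,A}(X,X')_u:=
\begin{cases}
(X_t/X'_t)\,X'_u & \text{on $A$, if $u\geq t$,}\\
X_u & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
An element $\hat X\in\X$ is \emph{dominating} if $\{\hat X=0\}\subseteq\{X=0\}$ for all $X\in\X$. An SP with such an element is an \emph{SPD}, and we then put $\hat T:=\inf\{t\geq0:\hat X_t=0\}$.
\end{definition}

We shall use (iii) only when $X'_t>0$ on $A$. Note that $\hat T$ is a stopping time with values in $(0,\infty]$.

\begin{definition}
A \emph{supermartingale deflator (SMD)} for $\X$ is a nonnegative process $Y$ for which all the products $XY$, $X\in\X$, are supermartingales. No path regularity is included. We say that \emph{$0$ is an absorbing state} if $\{X_s=0\}\subseteq\{X_t=0\}$ a.s.\ for each $X\in\X$ and each pair $s<t$.
\end{definition}

\subsection{Boundedness conditions}

The first condition is imposed at each date, the second only at $\hat T$.

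\begin{definition}
An SP $\X$ satisfies \emph{\NUP} (no unbounded profit with bounded risk, locally) if each of the sets $\X_t:=\{X_t:X\in\X\}$, $t\geq0$, is bounded in $L^0$.
\end{definition}

\begin{definition}
Let $\hat X$ be a dominating element of $\X$ and set
\[
L(X):=\liminf_{t\upuparrows\hat T}\frac{X_t}{\hat X_t}.
\]
Then $\X$ satisfies \emph{DSV} (dynamic share viability) \emph{for $\hat X$} if $\{L(X):X\in\X\}$ is bounded in $L^0$.
\end{definition}

By right-continuity, $L(X)$ can be computed along the rationals and is therefore measurable.

\subsection{The main results}

The two results below are Theorems~1.18 and 1.23 of \cite{Bal22}, in the numbering of the arXiv version.

\begin{theorem}[B\'alint]\label{thm:dsv}
For an SPD $\X$ with dominating element $\hat X$, these statements are equivalent:
\begin{enumerate}[\rm(1)]
\item DSV for $\hat X$ holds.
\item $\X$ admits an adapted RC SMD $Y$ with $Y>0$ on $\llbracket0,\hat T\llbracket$ and $\liminf_{t\upuparrows\hat T}\hat X_tY_t>0$ a.s.
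\end{enumerate}
\end{theorem}

\begin{theorem}[B\'alint]\label{thm:loc}
For an SP $\X$, these statements are equivalent:
\begin{enumerate}[\rm(1)]
\item \NUP{} holds and $0$ is an absorbing state.
\item $\X$ admits an adapted SMD $Y$ with $\{Y=0\}\subseteq\{X=0\}$ for all $X\in\X$.
\end{enumerate}
In that case, $Y$ can be chosen strictly positive everywhere.
\end{theorem}

\subsection{Comparison to the literature}

The setting goes back to Kabanov \cite{Kab97} and, for the switching property, to \v{Z}itkovi\'c \cite{Zit02}. The conditions \NUP{} and DSV come from Chau et al.\ \cite{CCFM17} and B\'alint/Schweizer \cite{BS22}.

Apart from \cite{Bal22}, the nearest results without a strictly positive element are those of Tehranchi \cite{Teh15}, in discrete time, and of Harms et al.\ \cite{HLN21}. The latter condition on the time at which the market vanishes and paste the resulting deflators. They can treat non-adapted processes, which we do not. In continuous time, however, they assume a dominating process or an independence property of that time, and in the former case also that its law is atomic or that further uniform bounds hold. Like \cite{Bal22}, they build on the log-optimal elements of Kardaras \cite{Kar13}.

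Our method is closer to Rokhlin \cite{Rok10} and Imkeller/Perkowski \cite{IP15}, who work with a strictly positive element. The plan of turning an $L^0$-bound into a weighted $L^1$-bound and then using switching to work backwards is known from that setting. Lemma~\ref{lem:weight} is a form of the theorem of Yan \cite{Yan80}; we include a proof by separation in $L^2$. That an essential supremum over a family stable under pasting is a supermartingale is the classical dynamic programming argument, used for superhedging by El Karoui/Quenez \cite{EQ95} and Kramkov \cite{Kra96}. The implications ``(2)~$\Rightarrow$~(1)'' are standard and essentially as in \cite{Bal22}. Our contribution is to run the dynamic programming argument with vanishing processes, and to choose rewards for which it yields both theorems directly.

\section{Proofs}

\subsection{Weights and rewards}

We prepare two tools. The first produces an integrable bound from $L^0$-boundedness, and the second produces a deflator from an integrable bound.

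\begin{lemma}\label{lem:weight}
Let $C$ be a nonempty set of nonnegative random variables which is bounded in $L^0$. Suppose that each convex combination of two elements of $C$ is dominated by an element of $C$. Then there is a random variable $g$ with $0<g\leq1$ and $E[gf]\leq1$ for all $f\in C$.
\end{lemma}

\begin{proof}
Let $K$ be the closure in $L^2$ of the convex set
\[
K_0:=\{h\in L^2:0\leq h\leq f\text{ for some }f\in C\}.
\]
For $n\geq1$, let $h_n$ be the point of $K$ nearest to the constant $n$, and put $g_n:=n-h_n$. Since $h_n\wedge n$ lies in $K$ and is at least as near to $n$, we have $0\leq h_n\leq n$. The nearest point satisfies $E[g_n(h-h_n)]\leq0$ for all $h\in K$. Taking $h=f\wedge m$ and letting $m\to\infty$ gives
\[
E[g_nf]\leq E[g_nh_n]\leq n^2\qquad\text{for all }f\in C.
\]
Moreover, $h_n$ is a limit in probability of elements of $K_0$, so that
\[
P[g_n=0]=P[h_n=n]\leq\sup_{f\in C}P[f>n-1]\longrightarrow0\qquad\text{as }n\to\infty.
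\]
Thus $g:=\sum_{n\geq1}2^{-n}n^{-2}g_n$ has the required properties.
\end{proof}

\begin{prop}\label{prop:key}
Let $\X$ be an SP. Suppose that the random variables $\Phi_t(X)\geq0$, for $t\geq0$ and $X\in\X$, satisfy:
\begin{enumerate}[\rm(R1)]
\item $\Phi_t(X)\leq\Phi_s(X)$ for $s\leq t$, and $E[\Phi_0(X)]\leq1$.
\item If $A\in\F_t$ and $X'_t>0$ on $A$, then
\[
\Phi_t\big(sw^{t,A}(X,X')\big)=I_{A^c}\Phi_t(X)+I_A\,(X_t/X'_t)\,\Phi_t(X').
\]
\item $\Phi_t(X)=0$ on $\{X_t=0\}$.
\end{enumerate}
Then \eqref{eq:Y} defines a finite adapted SMD $Y$, and
\begin{equation}\label{eq:lower}
X_tY_t\geq E[\Phi_t(X)\,|\,\F_t]\qquad\text{for all }t\geq0,\ X\in\X.
\end{equation}
\end{prop}

\begin{proof}
Write $V_t(X):=E[\Phi_t(X)\,|\,\F_t]$, and let $R_t(X)$ be $V_t(X)/X_t$ on $\{X_t>0\}$ and $0$ elsewhere. Then $Y_t=\esssup_{X\in\X}R_t(X)$ is $\F_t$-measurable. Until finiteness is proved, we use $0\cdot\infty=0$. By (R3), $V_t(X)=X_tR_t(X)$, which gives \eqref{eq:lower}.

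Fix $X\in\X$ and $s\leq t$. By (F1) in the appendix, there are $X^1,X^2,\ldots\in\X$ with $Y_t=\sup_nR_t(X^n)$. Starting from $W^0:=X$, we switch at time $t$ into $X^n$ wherever this is an improvement:
\[
A_n:=\{R_t(X^n)>R_t(W^{n-1})\},\qquad W^n:=sw^{t,A_n}(W^{n-1},X^n).
\]
Since $A_n\in\F_t$ and $X^n_t>0$ on $A_n$, each $W^n$ lies in $\X$, and it agrees with $X$ on $[0,t]$. Conditioning (R2) on $\F_t$ yields
\[
V_t(W^n)=I_{A_n^c}\,X_tR_t(W^{n-1})+I_{A_n}X_tR_t(X^n)=\max\{V_t(W^{n-1}),\,X_tR_t(X^n)\}.
\]
Hence $V_t(W^n)$ increases to $X_tY_t$. On the other hand, (R1) and \eqref{eq:lower} at time $s$ give
\[
E[V_t(W^n)\,|\,\F_s]\leq V_s(W^n)\leq W^n_sY_s=X_sY_s
\qquad\text{and}\qquad E[V_t(W^n)]\leq1.
\]
By monotone convergence, $E[X_tY_t\,|\,\F_s]\leq X_sY_s$ and $E[X_tY_t]\leq1$. The last bound also applies to each $X^n$, so $Y_t$ is finite on $\bigcup_n\{X^n_t>0\}$. Outside this set, $Y_t=0$.
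\end{proof}

\subsection{Proof of Theorem~\ref{thm:dsv}}

For ``(1)~$\Rightarrow$~(2)'', we use a weighted multiple of $L(X)$ as the reward and then pass to right limits of the resulting deflator.

\begin{proof}[Proof of Theorem~\ref{thm:dsv}]
``(1) $\Rightarrow$ (2)'': \emph{Step 1 (reward).} Because $\X$ is convex and $\liminf$ is superadditive, Lemma~\ref{lem:weight} applies to $C=\{L(X):X\in\X\}$. With the resulting $g$, set
\[
\Phi_t(X):=g\,L(X)\,I_{\{t<\hat T\}}.
\]
Then (R1) is clear. So is (R2), since on $\{t<\hat T\}$, the value $L(X)$ depends only on the path of $X$ after $t$ and is positively homogeneous in it.

For (R3), let $B:=\{X_t=0,\ t<\hat T\}\in\F_t$ and $X':=(1-\frac1n)X+\frac1n\hat X\in\X$. On $B$ we have $X'_t=\hat X_t/n>0$. Hence $W:=sw^{t,B}(\hat X,X')$ lies in $\X$, and on $B$ it equals $nX'=(n-1)X+\hat X$ from time $t$ on. Thus $L(W)\geq(n-1)L(X)I_B$. As $n$ is arbitrary, DSV forces $L(X)=0$ on $B$.

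Let $Y$ be the SMD from Proposition~\ref{prop:key}. By \eqref{eq:Y}, \eqref{eq:lower} and $L(\hat X)=1$,
\begin{equation}\label{eq:two}
Y_t=0\ \text{ on }\{t\geq\hat T\},\qquad \hat X_tY_t\geq E[g\,|\,\F_t]\ \text{ on }\{t<\hat T\}.
\end{equation}

\emph{Step 2 (right limits).} Denote right limits along the rationals by a subscript $+$. Outside one null set, \eqref{eq:two} holds for all rational $t$, the path of $\hat X$ is right-continuous, and $(\hat XY)_+$ exists and is right-continuous by (F2). Therefore $Y_+$ exists, and
\[
Y_{t+}=(\hat XY)_{t+}/\hat X_t\ \text{ for }t<\hat T,\qquad Y_{t+}=0\ \text{ for }t\geq\hat T.
\]
So $Y_+$ is adapted and RC. For each $X\in\X$, right-continuity gives $XY_+=(XY)_+$, which is a supermartingale by (F2). Finally, \eqref{eq:two} and (F4) yield
\[
\inf_{t<\hat T}\hat X_tY_{t+}\geq\inf_{q\in\mathbb{Q}_+}E[g\,|\,\F_q]>0\quad\text{a.s.}
\]
Hence $Y_+$ is as in (2).

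``(2) $\Rightarrow$ (1)'': Put $\ell:=\liminf_{t\upuparrows\hat T}\hat X_tY_t>0$, and let $X\in\X$ and $c>0$. If $\ell>1/c$ and $\sup_tX_tY_t\leq c$, then $X_t/\hat X_t=X_tY_t/(\hat X_tY_t)\leq c^2$ eventually as $t\upuparrows\hat T$. The maximal inequality in (F3) therefore gives
\[
P[L(X)>c^2]\leq P[\ell\leq1/c]+Y_0/c.
\]
The right-hand side does not depend on $X$ and tends to $0$ as $c\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

Here the reward is spread over the rational dates, and no regularisation is needed.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
``(1) $\Rightarrow$ (2)'': Enumerate the positive rationals as $q_1,q_2,\ldots$, let $g_k$ be given by Lemma~\ref{lem:weight} for $C=\X_{q_k}$, and set
\begin{equation}\label{eq:rational}
\Phi_t(X):=\sum_{k:\,q_k>t}2^{-k}g_kX_{q_k}.
\end{equation}
Then (R1) holds by the choice of the $g_k$, (R2) holds term by term, and (R3) holds because $0$ is absorbing. Let $Y$ be the SMD from Proposition~\ref{prop:key}.

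Fix $t\geq0$ and $X\in\X$. By \eqref{eq:lower}, $E[\Phi_t(X)I_{\{Y_t=0\}}]=0$. But $\Phi_t(X)>0$ on $\{X_t>0\}$, since there $X_{q_k}>0$ for some $q_k>t$ by right-continuity. Hence $X_t=0$ a.s.\ on $\{Y_t=0\}$. Replacing $Y$ by $Y+I_{\{Y=0\}}$ thus changes each $X_tY_t$ only on a null set, and gives an adapted SMD which is strictly positive everywhere.

``(2) $\Rightarrow$ (1)'': Let $X\in\X$ and $t\geq0$. Since $Y_t>0$ on $\{X_t>0\}$, Markov's inequality gives
\[
P[X_t>c^2]\leq P[0<Y_t<1/c]+P[X_tY_t>c]\leq P[0<Y_t<1/c]+Y_0/c.
\]
This tends to $0$ as $c\to\infty$, uniformly in $X$, so \NUP{} holds. For $s<t$, the supermartingale property gives $E[X_tY_tI_{\{X_s=0\}}]=0$. Hence $X_tY_t$, and with it $X_t$, vanishes a.s.\ on $\{X_s=0\}$.
\end{proof}

\section{Pathwise absorption}

In our definition of an absorbing state, the null set may depend on $s$ and $t$. Call $0$ \emph{pathwise absorbing} if each $X\in\X$ a.s.\ vanishes on all of $[\tau^X,\infty)$, where $\tau^X:=\inf\{t\geq0:X_t=0\}$. This is stronger, so ``(1)~$\Rightarrow$~(2)'' in Theorem~\ref{thm:loc} holds under either reading. For the converse, the fixed-time reading is the only possible one, because the deflator need not be RC.

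\begin{example}
Let $U$ be uniform on $[1,2]$ and $\F_1$-measurable. Put $X_t:=1$ for $t<1$ and $X_t:=|t-U|$ for $t\geq1$. Then $\{X\}$ is an SP. Let $Y$ be $1/X$ on $\{X>0\}$ and $1$ elsewhere. For each $t$ we have $X_tY_t=1$ a.s., so $Y$ is a strictly positive adapted SMD. Yet every path of $X$ reaches $0$ and leaves it again.
\end{example}

Pathwise absorption corresponds exactly to right-continuous deflators, and the same construction proves this.

\begin{prop}
An SP $\X$ admits a strictly positive adapted RC SMD if and only if it satisfies \NUP{} and $0$ is pathwise absorbing.
\end{prop}

\begin{proof}
The ``only if'' part follows from Theorem~\ref{thm:loc} and from (F3) applied to $XY$.

For the ``if'' part, let $Y$ be given by \eqref{eq:Y} and \eqref{eq:rational}. By (F1), there are $X^n\in\X$ such that the stopping time $\tau:=\sup_n\tau^{X^n}$ equals $\esssup_{X\in\X}\tau^X$. Every $X\in\X$ vanishes on $\llbracket\tau,\infty\llbracket$, and so $Y_t=0$ on $\{t\geq\tau\}$. As in Step~2 of Section~2.2, outside one null set we have $Y_{t+}=(X^nY)_{t+}/X^n_t$ for $t<\tau^{X^n}$ and $Y_{t+}=0$ for $t\geq\tau$. By (F2), $Y_+$ is again an adapted RC SMD.

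Put $\xi_{n,k}:=2^{-k}g_kX^n_{q_k}$. Outside a further null set, \eqref{eq:lower} and (F4) show that for all $n$ and $k$,
\[
\inf_{r\in\mathbb{Q}_+,\ r<q_k}X^n_rY_r\geq\inf_{r\in\mathbb{Q}_+}E[\xi_{n,k}\,|\,\F_r]>0\qquad\text{on }\{q_k<\tau^{X^n}\}.
\]
If $t<\tau(\omega)$, then $t<q_k<\tau^{X^n}(\omega)$ for some $n$ and $k$, and hence $Y_{t+}(\omega)>0$. So $Y_++I_{\llbracket\tau,\infty\llbracket}$ is the desired SMD.
\end{proof}

\begin{remark}
If $\X$ is an SPD and $0$ is pathwise absorbing, then all of $\X$ vanishes on $\llbracket\hat T,\infty\llbracket$. The deflator in Theorem~\ref{thm:dsv} can then be set to $1$ there. Together with (F3), this gives \cite[Corollary~1.20]{Bal22}, with absorption understood pathwise.
\end{remark}

\appendix

\section{Auxiliary results}

Besides the nearest point property of closed convex sets in a Hilbert space, we have used the following standard facts.

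\begin{enumerate}[\rm(F1)]
\item A nonempty family of $[0,\infty]$-valued random variables has an essential supremum, and this is the supremum of a countable subfamily \cite[Proposition~VI-1-1]{Nev75}.

\item Let $S$ be a nonnegative supermartingale with arbitrary paths. Almost surely, the limits $S_{t+}$ of $S_q$ along rational $q\downarrow t$, $q>t$, exist and are finite for all $t\geq0$. Under the usual conditions, $S_+$ is an RC supermartingale \cite[Proposition~1.3.14]{KS91}.

\item A nonnegative RC supermartingale $S$ satisfies $P[\sup_tS_t>c]\leq E[S_0]/c$ for $c>0$, and it a.s.\ stays at $0$ from its first zero on \cite[Chapter~II]{RY99}.

\item If $\xi\geq0$ is integrable, then $\inf_{q\in\mathbb{Q}_+}E[\xi\,|\,\F_q]>0$ a.s.\ on $\{\xi>0\}$. Indeed, let $M$ be the RC version of $E[\xi\,|\,\F_t]$ and $\rho:=\inf\{t:M_t<\varepsilon\}$. Optional stopping gives $E[\xi I_{\{\rho<\infty\}}]=E[M_\rho I_{\{\rho<\infty\}}]\leq\varepsilon$. Letting $\varepsilon\to0$ yields $E[\xi I_{\{\inf_tM_t=0\}}]=0$.
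\end{enumerate}

\end{document}
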